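\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zh}{\hat0}
\newcommand{\oh}{\hat1}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The homotopy type of refinement order on multiset partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\la$ be the poset of partitions of a multiset with multiplicities $\la$, ordered by refinement. Babson and Hersh proved that the proper part of $P_\la$ is homotopy equivalent to a wedge of top-dimensional spheres when $\la$ is a hook, and suggested that this may hold for all $\la$. We show that it holds whenever $\la$ has a part equal to $1$, but fails in general, even rationally. We determine the homotopy type for $\la=(2^n)$, where suspended projective spaces appear, and for $\la=(3,2^n)$, where there are spheres of about half the top dimension. Our method also shows that the M\"obius function of integer partitions under refinement is \#P-hard to compute.
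\end{abstract}

\maketitle

\section{Introduction}

Let $\la=(\la_1,\dots,\la_k)$ be a sequence of positive integers with sum $N$, and let $M_\la$ be the multiset containing $\la_i$ copies of the \emph{letter} $i$. A \emph{partition} of $M_\la$ is an unordered collection $x$ of nonempty multisets, called \emph{blocks}, whose sum is $M_\la$. We write $|x|$ for the number of blocks. In \emph{refinement order}, $x\le y$ if $y$ can be obtained by merging blocks of $x$. The resulting poset $P_\la$ is graded, with the partition into singletons as its minimum $\zh$ and the one-block partition as its maximum $\oh$. Replacing the letters by primes identifies $P_\la$ with the poset of factorizations of $p_1^{\la_1}\cdots p_k^{\la_k}$. Let $\De_\la$ be the order complex of $\overline P_\la=P_\la-\{\zh,\oh\}$. It has dimension $N-3$.

When all $\la_i=1$ we get the partition lattice $\Pi_N$, and $\De_\la$ is homotopy equivalent to a wedge of $(N-1)!$ spheres of dimension $N-3$. When $k=1$ we get the poset $\Lambda_N$ of partitions of the integer $N$. Determining the M\"obius function of $\Lambda_N$ is a problem of Birkhoff~\cite{bir}, listed as unsolved in \cite[Exercise~3.135]{sta}. Ziegler~\cite{zie} showed that $\Lambda_N$ is not Cohen--Macaulay for $N\ge19$.

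Babson and Hersh~\cite{bh} took $P_\la$ as an application of their lexicographic discrete Morse theory. They proved that $\De_\la$ is homotopy equivalent to a wedge of top-dimensional spheres when $\la$ is a hook $(\la_1,1,\dots,1)$. They suggested that, in spite of Ziegler's result, this might extend to more $\la$ and perhaps to all. As far as we know, the question has remained open. Later work concerns better behaved substitutes for $P_\la$. Hersh and Kleinberg~\cite{hk} studied a multiplicative deformation of its M\"obius function. Arone and Brantner~\cite{ab} determined the quotients of the order complex of $\Pi_N$ by Young subgroups. Such a quotient maps onto $\De_\la$, but the map need not be a homotopy equivalence.

Our main result answers the question of Babson and Hersh. We write $2^n$ for $n$ parts equal to $2$, and $\Sigma$ for suspension.

\begin{thm}\label{main}
Let $N\ge2$ and $n\ge2$.
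\begin{enumerate}
\item[(a)] If some $\la_i=1$, then $\De_\la$ is homotopy equivalent to a wedge of $(N-1)!/(\la_1!\cdots\la_k!)$ spheres of dimension $N-3$.
\item[(b)] If $\la=(2^n)$, then $\De_\la$ is homotopy equivalent to a wedge of
\[
\frac{(2n-1)!}{2^n}-\frac{(n-1)!}{2}
\]
spheres of dimension $2n-3$ and $(n-1)!$ copies of $\Sigma^{n-1}\RP^{n-2}$.
\item[(c)] If $\la=(3,2^n)$, then $\De_\la$ is homotopy equivalent to a wedge of $(2n+2)!/(6\cdot2^n)$ spheres of dimension $2n$ and $n!\,n(n-1)/4$ spheres of dimension $n+2$.
\end{enumerate}
\end{thm}

By (a), the expected answer is correct for every integer having a prime factor of multiplicity one. By (b) and (c), it is wrong for two infinite families.

\begin{exa}
For $44100=2^23^25^27^2$, the complex has dimension $5$ and $H_4\cong(\bbZ/2)^6$. For $88200=2^33^25^27^2$, it is homotopy equivalent to a wedge of $840$ spheres of dimension $6$ and $9$ spheres of dimension $5$.
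\end{exa}

Our strategy comes from the work of McNamara and Sagan~\cite{ms} on generalized subword order. They express the M\"obius function as a sum, over the embeddings of one word in another, of products of local factors. Where two embeddings collide, they compute a correction by inclusion-exclusion over upper order ideals. In $P_\la$, each way of packing the blocks of $x$ into those of $y$ contributes a product of partition lattices to $[x,y]$. We first treat intervals in which the contributions simply add. We then locate the upper order ideals on which embeddings collide, and replace inclusion-exclusion by the corresponding gluing of spaces.

The next section sets up this machinery, and Section~\ref{proof} proves Theorem~\ref{main}. In Section~\ref{app} we derive the following.
\begin{enumerate}
\item The homology of $\De_\la$ has torsion whenever all parts of $\la$ are even and enough of them equal $2$.
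\item Intervals of $\Lambda_N$ can have torsion in their homology.
\item The M\"obius function in Birkhoff's problem is \#P-hard to compute, even for input in unary.
\end{enumerate}

\section{Embeddings and the orbit complex}

\subsection{Topological tools}

Topological statements about a poset refer to its order complex, and homology has integer coefficients. The empty complex is the sphere $S^{-1}$. Recall that $\mu(x,y)$ is the reduced Euler characteristic of the open interval $(x,y)$. Order-preserving maps $f\le g$ are homotopic, and equivariantly so if both commute with a group action~\cite{qui}.

We also use two standard facts about gluing. Let $A$ be a subcomplex of a finite CW complex $B$, let $A\to A'$ be a cellular map, and put $B'=B\cup_AA'$.
\begin{enumerate}
\item[(G1)] If $A\subseteq B$ is a homotopy equivalence, then so is $A'\subseteq B'$.
\item[(G2)] If $A'$ is contractible, then $B'\simeq B/A$. Thus $B'\simeq B$ if $A$ is contractible too, and $B'\simeq B\vee\Sigma A$ if $A$ is connected and null-homotopic in $B$.
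\end{enumerate}

\subsection{The orbit complex}

Let $V(x)$ be the set of blocks of $x$, with equal blocks regarded as different elements. An \emph{embedding} of $x$ in $y$ is a map $\phi:V(x)\to V(y)$ such that each block $w$ of $y$ is the sum of the blocks in $\phi^{-1}(w)$. So $x\le y$ exactly when an embedding exists.

Label the elements of $M_\la$ so that they form a set, and let the Young subgroup $\fS_\la$ permute the copies of each letter. Forgetting labels gives a map $\Pi_N\to P_\la$ whose fibers are the orbits. The \emph{orbit complex} $Q_\la$ is the quotient by $\fS_\la$ of the order complex of $\overline\Pi_N$. It has one cell for each orbit of chains. Let $L(\la)$ be the number of Lyndon words with $\la_i$ copies of the letter $i$. We need the following cases of the branching rule of Arone and Brantner.

\begin{thm}[\cite{ab}]\label{AB}
Let $N\ge3$. If $\gcd(\la)=1$, then $Q_\la$ is homotopy equivalent to a wedge of $L(\la)$ spheres of dimension $N-3$. If $\gcd(\la)=2$ and $N=2m$, then it is homotopy equivalent to a wedge of $L(\la)$ such spheres and $L(\la/2)$ copies of $\Sigma^{m-1}\RP^{m-2}$.\qed
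\end{thm}

In \cite{ab}, the last summand appears as a desuspension of $(S^{m-1}\wedge S^{m-1})/\fS_2$, a space which equals $\Sigma^m\RP^{m-2}$. Witt's formula gives $L(\la)=\frac1N\binom N\la$ in the first case, and $L(\la)=\frac1N\big(\binom N\la-\binom m{\la/2}\big)$ in the second.

An orbit of chains in $\Pi_N-\{\oh\}$ is \emph{based at} $y\in P_\la$ if the smallest element of such a chain maps to $y$. For $x\ne\oh$, let $Q_x$ be the complex of all orbits based at elements $y\ge x$. It is a subcomplex of $Q_\la$ when $x\ne\zh$, and $x\le x'$ implies $Q_x\supseteq Q_{x'}$.

These cells can be described without labels. A \emph{flag} on $y$ is a chain of set partitions of $V(y)$ which starts at the partition into singletons and omits the one-block partition. The cells based at $y$ are the flags on $y$, taken up to permuting equal blocks.

Now let $C_x$ be the order complex of the poset of set partitions of $V(x)$ with at least two blocks. This is a cone. Its cells are the isomorphism classes of triples consisting of an element $y$, a flag on $y$, and an embedding of $x$ in $y$. Forgetting the embedding gives a cellular surjection $C_x\to Q_x$. So $Q_x$ is a cone with identifications wherever embeddings collide.

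Say that $x$ \emph{splits} if its blocks can be divided into two nonempty groups having no letter in common.

\begin{lem}[Splitting Lemma]\label{split}
If $x$ splits, then $Q_x$ is contractible.
\end{lem}

\begin{proof}
The two groups determine a two-block partition $\omega\in\Pi_N$ which is fixed by $\fS_\la$ and lies above every labeling of $x$. Let $U$ be the set of $\pi\in\Pi_N-\{\oh\}$ lying above some labeling of $x$. If $\pi\in U$, then $\pi\wedge\omega\in U$. So $\pi\ge\pi\wedge\omega\le\omega$ gives an equivariant contraction of $U$, which descends to $Q_x$.
\end{proof}

\subsection{Comparing the two complexes}

Let $W\subseteq\De_\la\times Q_\la$ be the union of the products $\{x_0<\dots<x_s\}\times Q_{x_s}$ over all simplices of $\De_\la$. This is the homotopy colimit of the complexes $Q_x$; see~\cite{wzz} for the standard facts used here.

The fiber of $W\to Q_\la$ over an open cell based at $y$ is the cone $(\zh,y]$, so this projection is a homotopy equivalence. The other projection thus gives a map
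\[
q:Q_\la\simeq W\longrightarrow\De_\la.
\]
If $Q_x$ is contractible for all $x\in\overline P_\la$, then $q$ is a homotopy equivalence. If these complexes are all connected, then edge paths lift to $W$, so $q$ is surjective on fundamental groups.

Let $E$ be the total complex of the double complex
\[
E_{s,t}=\bigoplus_{x_0<\dots<x_s}\widetilde C_t(Q_{x_s}),\qquad s\ge0,\quad t\ge-1,
\]
where the sum is over chains in $\overline P_\la$ and $\widetilde C$ denotes augmented cellular chains. The row $t=-1$ is a shifted copy of the chain complex of $\De_\la$, and the quotient by this row is the chain complex of $W$. Hence there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H_i(E)\to H_i(Q_\la)\xrightarrow{q_*}H_i(\De_\la)\to H_{i-1}(E)\to H_{i-1}(Q_\la)\to\cdots.
\end{equation}

\section{Proof of the main result}\label{proof}

We begin with a sum-over-embeddings formula which contains part (a). For the other two parts we compute the homology of $E$. We first reduce to a small class of partitions, and then examine that class directly.

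\subsection{Intervals in which the embeddings add}

For a multiset $\eta$ of blocks, let $o(\eta)$ be the number of distinct ways of arranging its elements in a sequence.

\begin{prop}\label{rooted}
Let $x<y$ in $P_\la$, and suppose each of the blocks $y_1,\dots,y_m$ of $y$ contains a letter of multiplicity one in $M_\la$. Choose such a letter $z_i$ in $y_i$, and let $r_i$ be the block of $x$ containing it. Then $(x,y)$ is homotopy equivalent to a wedge of
\begin{equation}\label{sumprod}
\sum_{\eta}\ \prod_{i=1}^m o(\eta_i)
\end{equation}
spheres of dimension $|x|-|y|-2$. The sum is over all distributions of the other blocks of $x$ into multisets $\eta_1,\dots,\eta_m$ such that $r_i$ and the blocks in $\eta_i$ sum to $y_i$.
\end{prop}

\begin{proof}
We use the homotopy complementation argument of Bj\"orner and Walker~\cite{bw}, inducting on $|x|-|y|$. If this difference is $1$, then $(x,y)=S^{-1}$ and \eqref{sumprod} equals $1$. So assume it is at least $2$, and choose $i$ with $r_i\ne y_i$.

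For $u\in[x,y]$, let $c(u)$ be obtained by dividing the block $w$ containing $z_i$ into $r_i$ and $w-r_i$, doing nothing if $w=r_i$. Every embedding sends the block containing $z_i$ to the block containing $z_i$. Therefore $c$ is order-preserving and $x\le c(u)\le u$.

Let $S$ be the set of $u\in(x,y)$ with $c(u)=x$. It consists of those atoms $u_p$ of $[x,y]$ obtained by merging $r_i$ with one other block $p$. The poset $(x,y)-S$ is mapped into itself by $c$ and contains $c(y)$. So it is contractible by $u\ge c(u)\le c(y)$. Since $S$ consists of atoms, collapsing this subcomplex gives
\[
(x,y)\simeq\bigvee_{u_p\in S}\Sigma\,(u_p,y).
\]
Now \eqref{sumprod} counts $m$-tuples of sequences of blocks. The same expression for $(u_p,y)$ counts those tuples whose $i$th sequence begins with $p$. The result follows by induction.
\end{proof}

\subsection{Only unions of dipoles matter}

For the rest of this section, let $\la=(\kappa,2^n)$ with $n\ge1$, where $\kappa$ is any sequence, possibly empty. Call the last $n$ letters \emph{edges}, and the copies of the other letters \emph{marks}. A partition $x$ is then a multigraph with labeled edges. Its vertices are the blocks, and an edge joins the blocks containing its two copies, forming a loop if these coincide. Vertices may carry marks, and an isolated vertex consists of marks alone. Every embedding is a graph homomorphism preserving edge labels.

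A \emph{dipole} is a connected component with two vertices and no loops. A bipartite component having at least one edge can be \emph{folded} into a dipole by merging each of its two color classes. A component with a loop is not bipartite.

\begin{lem}[Collision Lemma]\label{collide}
Let $T$ be a component of $x$ having an edge. If two embeddings of $x$ in $y$ differ on $T$, then $T$ is bipartite and all its edges join the same two distinct vertices of $y$.
\end{lem}

\begin{proof}
Call the embeddings $\phi$ and $\psi$. For each edge $vv'$ of $T$, we have $\{\phi(v),\phi(v')\}=\{\psi(v),\psi(v')\}$, since both are the set of ends of that edge in $y$. So agreement at $v$ forces agreement at $v'$, and by connectivity $\phi$ and $\psi$ differ at every vertex of $T$. It follows that $\phi(v)=\psi(v')\ne\phi(v')=\psi(v)$ on every edge. Hence the pair $\{\phi(v),\psi(v)\}$ does not depend on $v$, and $\phi$ properly colors $T$ with its two elements.
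\end{proof}

\begin{lem}[Folding Lemma]\label{fold}
Let $x\in\overline P_\la$, and let $T$ be a component of $x$ having an edge.
\begin{enumerate}
\item[(a)] If $T$ is not bipartite, then $Q_x$ is contractible.
\item[(b)] If $T$ is bipartite and $x'$ is obtained by folding it, then $Q_{x'}\subseteq Q_x$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each block $v$ of $T$ by a singleton containing a new letter $v^*$, using different letters for different vertices. This turns $x$ into a partition $x^*$ of another multiset. Since $x^*$ splits, $Q_{x^*}$ is contractible.

An element above $x^*$ amounts to an element $y\ge x$ together with a map $V(T)\to V(y)$ that extends to an embedding of $x$ in $y$. Forgetting this map gives a cellular surjection $f:Q_{x^*}\to Q_x$. A cell based at $y$ has a unique preimage unless two embeddings of $x$ in $y$ differ on $T$. So in case (a), Lemma~\ref{collide} shows that $f$ is an isomorphism.

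In case (b), the same lemma shows that every cell outside $Q_{x'}$ has a unique preimage. Let $x^{**}$ be obtained from $x^*$ by merging the singletons in each color class of $T$. If $y\ge x'$, then all edges of $T$ have the same ends in $y$. Every embedding of $x$ in $y$ is then constant on each color class of $T$. Thus $f^{-1}(Q_{x'})=Q_{x^{**}}$, and
\[
Q_x=Q_{x^*}\cup_{Q_{x^{**}}}Q_{x'}.
\]
Since $x^{**}$ also splits, $Q_{x^{**}}\subseteq Q_{x^*}$ is an inclusion of contractible complexes. Now apply (G1).
\end{proof}

Let $\cD\subseteq P_\la$ consist of the partitions all of whose components are dipoles or isolated vertices. It contains $\zh$ but not $\oh$. Everything below an element of $\cD$ is bipartite. For bipartite $x$, let $\cl(x)$ be obtained by folding every component with an edge. This is the least element of $\cD$ above $x$, so $\cl$ is order-preserving. For $z\in\cD-\{\zh\}$, let $D_z$ be the order complex of $(\zh,z)\cap\cD$.

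\begin{prop}\label{reduce}
For $x\in\overline P_\la$, the complex $Q_x$ is either contractible or homotopy equivalent to some $Q_z$ with $z\in\cD-\{\zh\}$. Moreover, $E$ has a finite filtration with one acyclic quotient and, for each $z\in\cD-\{\zh\}$, one quotient having the reduced homology of the join $D_z*Q_z$.
\end{prop}

\begin{proof}
By Lemma~\ref{fold}, $Q_x$ is contractible if $x$ is not bipartite. Otherwise $Q_{\cl(x)}\subseteq Q_x$ is a homotopy equivalence. This proves the first statement.

The summands of $E$ with $x_s$ bipartite form a subcomplex, and the quotient by it is acyclic. Filter this subcomplex by the value of $z=\cl(x_s)$, following a linear extension of $\cD$. In the quotient belonging to $z$, we may replace each $Q_{x_s}$ by its subcomplex $Q_z$ without changing the homology. What results is
\[
C\big((\zh,z],K_z\big)\otimes\widetilde C(Q_z),\qquad K_z=\{x\in(\zh,z]:\cl(x)\ne z\},
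\]
where the first factor is the relative chain complex of the order complexes. Now $(\zh,z]$ is a cone, and $\cl$ gives a homotopy equivalence $K_z\simeq D_z$. So the first factor has the reduced homology of $D_z$, shifted up by one degree. The tensor product therefore has the reduced homology of the join.
\end{proof}

\subsection{Partitions with three marks}

Now take $\kappa=(3)$, and denote the marked letter by $a$. A dipole has \emph{type} $(i,j)$ if its vertices carry $i$ and $j$ marks. A dipole of type $(1,0)$ is an \emph{arrow}, whose \emph{head} is the marked vertex and whose \emph{tail} is the other. A block consisting of a single $a$ is a \emph{loose mark}.

\begin{lem}\label{three}
Let $\la=(3,2^n)$ and $z\in\cD-\{\zh\}$.
\begin{enumerate}
\item[(a)] If $z$ consists of two arrows and a loose mark, then $Q_z\simeq S^2$.
\item[(b)] If $z$ consists of three arrows, then $Q_z\simeq S^2\vee S^2\vee S^2$.
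\item[(c)] Otherwise $Q_z$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
We start with (c). If some dipole has no marks, then $z$ splits. If $z$ is a single dipole, then $Q_z$ is a point. Naming dipoles by their types, the remaining cases are
\[
(2,0)+a,\quad (1,0)+aa,\quad (2,0)+(1,0),\quad (1,1)+a,\quad (1,1)+(1,0),\quad (1,0)+a+a.
\]
In the first three, a block with two marks must go to the unique block of $y$ having at least two. The location of the third mark then determines the embedding, so $Q_z=C_z$. In the next two, embeddings are unique up to exchanging the vertices of the dipole of type $(1,1)$. So $Q_z$ is the quotient of $C_z$ by this exchange, and is a cone.

In the last case, first divide $C_z$ by the exchange of the two loose marks, obtaining a cone. Further collisions occur only where the tail of the arrow shares a block with a loose mark. These cells form a copy of $C_{z'}$, where $z'=(1,1)+a$. We must divide this subcone by the exchange of the two equal blocks of $z'$. By (G2), the result is contractible.

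For (a) and (b), we describe the identifications made by $C_z\to Q_z$. An embedding of $z$ in $y$ amounts to orienting the arrows that do not become loops, and placing the loose mark if there is one, so that each vertex gets the correct number of marks. Two embeddings therefore differ by reversing directed cycles, together with a directed path if the loose mark moves. The path can be reversed one arrow at a time, starting at the loose mark. So the identifications are generated by three moves.
\begin{enumerate}
\item[(i)] Reverse two arrows $A,B$ which join the same vertices in opposite directions.
\item[(ii)] Reverse an arrow $A$ whose tail is with the loose mark, and move that mark to the new tail.
\item[(iii)] Reverse a directed triangle.
\end{enumerate}

Write $h_A,t_A$ for the head and tail of $A$. Let $F_{AB}\subseteq C_z$ be the subcone of chains in which $h_A$ is always with $t_B$ and $t_A$ is always with $h_B$. Move (i) is the involution $\si_{AB}$ of $F_{AB}$ exchanging these two pairs. Similarly, move (ii) is an involution $\si_A$ of the subcone $F_A$ where $t_A$ is with the loose mark. Both involutions fix the apex of their cone, so the quotients are cones. We perform the identifications one at a time, using (G2).

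\emph{Two arrows $A,B$ and a loose mark.} Dividing by $\si_A$ leaves the complex contractible. Suppose a cell $c$ and $\si_Ac$ both lie in $F_A\cap F_B$. Then $h_A$ and $t_A$ are both with $t_B$ in $c$, so $\si_Ac=c$. Thus $F_B$ embeds in the first quotient, and dividing by $\si_B$ again leaves a contractible complex.

The cone $F_{AB}$ is a star with three leaves. Its only cells in $F_A\cup F_B$ are the two leaves
\[
\{h_At_Ba\mid t_Ah_B\}\qquad\text{and}\qquad\{h_At_B\mid t_Ah_Ba\}.
\]
These have already been identified, by $\si_B$ followed by $\si_A$. So the image of $F_{AB}$ is homotopy equivalent to a circle. Dividing by $\si_{AB}$ turns this image into a path, whence $Q_z\simeq S^2$.

\emph{Three arrows $A,B,C$.} Let $p_A$ be the vertex $\{h_At_Bt_C\mid t_Ah_Bh_C\}$ of $C_z$, and define $p_B,p_C$ symmetrically. Then $F_{AB}\cap F_{AC}=\{p_A\}$, and $\si_{AB}$ exchanges $p_A$ with $p_B$. The analogous statements hold for the other pairs.

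Dividing by $\si_{AB}$ leaves the complex contractible. The cone $F_{AC}$ embeds in the quotient, so dividing by $\si_{AC}$ does too. At this stage $p_A$, $p_B$ and $p_C$ have been identified. The image of $F_{BC}$ is thus a cone with the two points $p_B,p_C$ identified, which is homotopy equivalent to a circle. Dividing by $\si_{BC}$ turns this image into the cone $F_{BC}/\si_{BC}$. We obtain a complex homotopy equivalent to $S^2$.

It remains to apply move (iii). The two directed triangles are vertices of $C_z$ lying in none of the previous subcones. The cells based at or above each of them form a star with three leaves, and move (iii) identifies the two stars. In a leaf, one arrow is a loop and the other two are opposite. So corresponding leaves have already been identified by move (i). Different leaves of one star remain distinct, since they have different loops.

The image of the two stars is therefore the graph $K_{2,3}\simeq S^1\vee S^1$, which is null-homotopic in a space equivalent to $S^2$. The last identification turns this graph into a star. By (G2), $Q_z\simeq S^2\vee S^2\vee S^2$.
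\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{rooted} with $x=\zh$ and $y=\oh$. There is one distribution $\eta$, and it has $(N-1)!/(\la_1!\cdots\la_k!)$ arrangements.

For (b), there are no marks. An element $z\in\cD$ either splits or is a single dipole, so $Q_z$ is contractible. By Proposition~\ref{reduce}, so is $Q_x$ for every $x\in\overline P_\la$. Thus $q$ is a homotopy equivalence, and Theorem~\ref{AB} gives the result.

For (c), only the elements $z$ in parts (a) and (b) of Lemma~\ref{three} contribute to the homology of $E$. Let such a $z$ have arrows with edge sets $A_1,\dots,A_r$, where $r$ is $2$ or $3$.

In an element of $\cD$ below $z$, the edges of each dipole lie in one $A_i$. The dipoles within $A_i$ carry at most one mark in total, and all other marks are loose. Record the partition of $A_i$ into dipoles, and add a symbol $*$ to the block of the marked dipole. If there is no marked dipole, let $*$ form its own block. This gives an isomorphism
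\[
[\zh,z]\cap\cD\cong\Pi_{|A_1|+1}\times\dots\times\Pi_{|A_r|+1}.
\]
The product has rank $n$. By Proposition~\ref{rooted} applied to a set, $D_z$ is homotopy equivalent to a wedge of $|A_1|!\cdots|A_r|!$ spheres of dimension $n-2$. Summing this number over all set partitions of the edges into $r$ blocks gives the Lah number $\frac{n!}{r!}\binom{n-1}{r-1}$.

Every nonacyclic quotient in Proposition~\ref{reduce} thus has free homology concentrated in degree $(n-2)+2+1=n+1$. The same is then true of $E$, and the rank is
\[
R=\frac{n!}{2}\binom{n-1}{1}+3\cdot\frac{n!}{6}\binom{n-1}{2}=\frac{n!\,n(n-1)}4.
\]
By Theorem~\ref{AB}, $Q_\la$ is homotopy equivalent to a wedge of $(2n+2)!/(6\cdot2^n)$ spheres of dimension $2n$. Since $n+1<2n$, the sequence \eqref{les} shows that $q_*$ is injective, with cokernel $\bbZ^R$ concentrated in degree $n+2$.

Finally, $Q_\la$ is simply connected and all the $Q_x$ are connected, so $\De_\la$ is simply connected. Its reduced homology vanishes below degree $n+2$. By the Hurewicz theorem, we can choose $R$ maps $S^{n+2}\to\De_\la$ representing a basis of the cokernel. Together with $q$, they give a homology isomorphism from the stated wedge of spheres to $\De_\la$. By Whitehead's theorem, this is a homotopy equivalence.
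\end{proof}

\section{Applications}\label{app}

\subsection{Torsion for even multiplicities}

The torsion in Theorem~\ref{main}(b) persists when other letters of even multiplicity are added.

\begin{thm}
Let $\la=(\kappa,2^n)$, where $\kappa$ has sum $m\ge1$ and $n\ge1$. Then $H_i(\De_\la)\cong H_i(Q_\la)$ for $i\ge n+2m-1$. If all parts of $\kappa$ are even and $n\ge m+4$, then the homology of $\De_\la$ has $2$-torsion.
\end{thm}

\begin{proof}
Suppose $z\in\cD-\{\zh\}$ has $r$ dipoles and $s$ isolated vertices, and that $Q_z$ is not contractible. By Lemma~\ref{split}, every dipole carries a mark, so $r\le m$. We have $\dim Q_z\le2r+s-2$.

The number of components strictly decreases along a chain in $\cD$, starting from $n+m$ at $\zh$. So $\dim D_z\le n+m-r-s-2$. Hence $D_z*Q_z$ has dimension at most $n+m+r-3\le n+2m-3$. The first statement now follows from Proposition~\ref{reduce} and \eqref{les}.

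For the second, put $\ell=N/2-1\ge3$. Since $\la/2$ has a part equal to $1$, we have $L(\la/2)>0$. So $Q_\la$ has $\Sigma^\ell\RP^{\ell-1}$ as a wedge summand. This has $2$-torsion in some degree at least $2\ell-3=2n+m-5$, which lies in the range of the first statement when $n\ge m+4$.
\end{proof}

\subsection{Birkhoff's problem for integer partitions}

Every $P_\la$ is an upper interval in a poset of integer partitions. To see this, replace the letter $i$ by the integer $(\la_1+1)\cdots(\la_{i-1}+1)$, so that submultisets of $M_\la$ are determined by their sums. Theorem~\ref{main}(b) then gives the following.

\begin{cor}
The open interval from $(27,27,9,9,3,3,1,1)$ to $(80)$ in $\Lambda_{80}$ has $H_4\cong(\bbZ/2)^6$.\qed
\end{cor}

Proposition~\ref{rooted} yields an obstruction to any efficient general formula for the M\"obius function of $\Lambda_N$.

\begin{thm}
Computing $\mu(x,y)$ for given $x\le y$ in $\Lambda_N$ is \#P-hard under polynomial-time Turing reductions, even when the parts are written in unary.
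\end{thm}

\begin{proof}
Counting perfect matchings is \#P-hard~\cite{val}. Let $G$ be a simple graph on $\{1,\dots,v\}$ with edges $e_1,\dots,e_{m-1}$, and let $m_k$ be its number of matchings with $k$ edges. Fix $s$ with $0\le s\le v$.

We first work with multisets. Write multisets on four letters as vectors, and put
\[
p_i=(1,i,i^2,0),\qquad d_e=p_i+p_j\ \text{ for }e=\{i,j\},\qquad g=(0,0,0,1).
\]
Take $m$ further letters $z_1,\dots,z_m$. Let the blocks of $x$ be all the $p_i$, all the $d_e$, $s$ copies of $g$, and the singletons $z_1,\dots,z_m$. Let the blocks of $y$ be $z_t+d_{e_t}$ for $t<m$, together with $z_m+p_1+\dots+p_v+sg$.

A pair $\{i,j\}$ is determined by $i+j$ and $i^2+j^2$. So in \eqref{sumprod}, the block belonging to an edge $e=\{i,j\}$ receives either $d_e$ alone or the two blocks $p_i,p_j$. The edges making the second choice form a matching, and every matching occurs exactly once. For a matching with $k$ edges, the last block receives $v-k$ distinct blocks and the $s$ copies of $g$. Therefore
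\[
|\mu(x,y)|=\sum_k m_k\,2^k\,(s+1)(s+2)\cdots(s+v-k).
\]
The products on the right are polynomials in $s$ of distinct degrees, all at most $v$. So the values for $s=0,\dots,v$ determine every $m_k$ in polynomial time.

To pass to integers, let $B$ be one more than the largest total multiplicity of the four letters. Replace these letters by $1,B,B^2,B^3$, and replace $z_t$ by $(m+t)B^4$. Every part of the image of $y$ is less than $(2m+1)B^4$. So no part of an integer partition in the resulting interval involves two of the $z_t$. Such a part determines its multiset uniquely by base $B$ expansion, and this decoding respects merges within the interval. The integer interval is thus isomorphic to $[x,y]$, and $N$ is bounded by a polynomial in $v$.
\end{proof}

\section{Closing Remarks}

We have not classified the $\la$ for which $\De_\la$ is a wedge of top-dimensional spheres. By Theorem~\ref{main}(a), only sequences with all parts at least $2$ remain. It would be interesting to know whether, for every fixed $\kappa$ with no part equal to $1$, the property fails for $(\kappa,2^n)$ once $n$ is large. We have proved this when $\kappa=(3)$ and when all parts of $\kappa$ are even. For any given $\kappa$, Proposition~\ref{reduce} confines the difference between $\De_\la$ and $Q_\la$ to partitions with boundedly many blocks.

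When all parts are at least $3$, our graphs become hypergraphs and the Collision Lemma has no direct analogue. Arone and Brantner find odd torsion in some of the orbit complexes $Q_\la$, and we do not know whether it survives in $\De_\la$. We also do not know whether $(-1)^{N-1}\mu(\zh,\oh)\ge0$ in every $P_\la$. This inequality does hold in all three cases of Theorem~\ref{main}.

\end{document}
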